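\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\fqn}{{\mathbb F}_{q^n}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{Exceptional MRD codes of symplectic,\\ orthogonal and unitary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scattered polynomial is the same thing as a two-dimensional $\fqn$-linear maximum rank distance (MRD) code. The known MRD codes that are \emph{exceptional}, that is, remain MRD over infinitely many field extensions, are Gabidulin codes and their twists, apart from the case of semifields. In this paper we construct three further families of exceptional $\fq$-linear MRD codes. The roots of their generic codewords carry a symplectic, an orthogonal and a unitary geometry, respectively. For every $q>2$, every $n\ge5$ and every minimum distance $3\le d\le n-1$ we obtain MRD codes of $n\times n$ matrices that are equivalent neither to a twisted Gabidulin code nor to a code with a nontrivial idealiser. In particular $n$ may be prime. We determine all equivalences among these codes. The same construction gives maximum additive codes of Hermitian matrices for all parameters, including the case of even order and even distance that was left open by Schmidt.
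\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $\cL$ be the algebra of $\fq$-linear maps of $\fqn$, represented by linearized polynomials. An additive subgroup $\cC$ of $\cL$ is an \emph{MRD code of dimension $k$} if $|\cC|=q^{nk}$ and
\[
\dim_{\fq}\ker f\le k-1\qquad\text{for every nonzero } f\in\cC.
\]
Its minimum rank distance is then $n-k+1$, and no larger code has this distance \cite{Del}. The case $k=1$ is that of semifields. A polynomial $f(x)$ is scattered of index $\ell$ exactly when $\langle x^{q^\ell},f(x)\rangle_{\fqn}$ is an MRD code of dimension $2$; see \cite{She1,BZ}.

Consider a polynomial $F(y_1,\ldots,y_k;x)$ over $\fqn$ that is $\fq$-linearized in $x$ and additive in $y=(y_1,\ldots,y_k)$. We call the code defined by $F$ \emph{exceptional} if
\[
\{x\mapsto F(y;x)\colon y\in\F_{q^{nm}}^k\}
\]
is an MRD code of dimension $k$ over $\F_{q^{nm}}$ for infinitely many $m$. For $F=y_1x^{q^\ell}+y_2f(x)$ this is the notion of exceptional scattered polynomial of Bartoli and Zhou \cite{BZ}. For $F=\sum y_if_i(x)$ it is the notion studied in \cite{BZZ2}.

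Write $\sigma$ for $x\mapsto x^{q^s}$, where $\gcd(s,n)=1$. Up to equivalence, the exceptional codes with $k\ge2$ that we know of in the literature are the following:
\begin{itemize}
\item the Gabidulin codes $\cG_{k,\sigma}=\{c_0x+c_1x^\sigma+\cdots+c_{k-1}x^{\sigma^{k-1}}\}$, see \cite{Del,Gab};
\item the twisted Gabidulin codes, in which a term $\eta c_0^{\rho}x^{\sigma^k}$ is added, with $\rho$ a field automorphism and $\eta$ subject to a norm condition, see \cite{She1,LTZ,OO}.
\end{itemize}
For $k=2$ these contain the codes of the pseudoregulus and Lunardon--Polverino polynomials. Other MRD codes are known when $n$ is even \cite{TZ}, or when linearity is required only over a proper subfield of $\fq$ \cite{She2,HK}. New semifields of prime dimension appear in \cite{NZ}. However, we know of no other family of $\fq$-linear MRD codes with $2\le k\le n-2$ that exists for infinitely many primes $n$.

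Work on exceptionality has so far produced classification results, all for $\fqn$-linear codes and all pointing to the list above; see \cite{BZ,BM,FM,BGZ,BZZ2}. Bartoli, Zini and Zullo \cite{BZZ} extended several of them to partially scattered polynomials. They proposed to search for new exceptional objects through the geometric and arithmetic Galois groups of a generic codeword. In this paper we show that, among $\fq$-linear codes, such objects exist in every dimension $k\geq 2$.

Fix $\mu\in\fqn^*$, and put
\[
\nu=\N_{q^n/q}(\mu),\qquad \mu_i=\mu\,\mu^{\sigma^{-1}}\cdots\mu^{\sigma^{1-i}}\quad(i\ge1).
\]
For $1\le k\le n-1$ define, with all $c_i$ ranging over $\fqn$,
\begin{align*}
\cS_k(\sigma,\mu)&=\Big\{c_0x+\sum_{i=1}^{k-1}\big(c_ix^{\sigma^i}+\mu_i(c_ix)^{\sigma^{-i}}\big)\Big\},\\
\cO_k(\sigma,\mu)&=\Big\{\sum_{i=1}^{k}\big(c_ix^{\sigma^i}-\mu_i(c_ix)^{\sigma^{-i}}\big)\Big\},\\
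\cU_k(\sigma,\mu)&=\Big\{\sum_{i=1,3,\ldots,2k-1}\big(c_ix^{\sigma^i}+\mu_i(c_ix)^{\sigma^{-i}}\big)\Big\}.
\end{align*}
We call $\cS_k$ and $\cO_k$ \emph{admissible} if $\nu\ne1$. We call $\cU_k$ admissible if $n$ is odd and $\nu\ne\pm1$.

\begin{theorem}\label{th:main}
Every admissible code is an exceptional $\fq$-linear MRD code of dimension $k$. Moreover, let $\cC$ be an admissible code among
\begin{equation}\label{eq:range}
\cS_k\ \ (3\le k\le n-2),\qquad \cO_k\ \ (2\le k\le n-3),\qquad \cU_k\ \ (2\le k\le n-2).
\end{equation}
\begin{itemize}
\item[(i)] Both idealisers of $\cC$ are equal to $\fq$.
\item[(ii)] $\cC$ is not equivalent to any code that lies between Gabidulin codes of dimensions $k-1$ and $k+1$.
\item[(iii)] Two such codes of the same dimension, with parameters $(\sigma,\nu)$ and $(\sigma',\nu')$, are equivalent if and only if they have the same type and $(\sigma',\nu')=(\sigma,\nu^\phi)$ or $(\sigma^{-1},1/\nu^{\phi})$ for some $\phi\in\mathrm{Aut}(\fq)$.
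\end{itemize}
\end{theorem}

Part (i) separates these codes from all $\fqn$-linear codes and their adjoints, and so from all codes given by scattered polynomials. Part (ii) separates them from the codes of \cite{She1,LTZ,OO,TZ}. The theorem does not cover $q=2$, where no code is admissible, and it gives no new scattered polynomial.

The closest earlier constructions are two degenerate cases of ours. Setting $\mu=0$ gives Gabidulin codes. Setting $\mu=1$ in $\cS_k$ and $\cO_k$ gives the symmetric codes of Schmidt \cite{Sch1} and the alternating codes of Delsarte and Goethals \cite{DG}, whose codewords may have kernels about twice as large. The point of this paper is that $\nu\neq1$ halves the bound on the kernel.

Section \ref{sec:prel} collects the tools. In Section \ref{sec:families} we prove that the codes are MRD and exceptional, and in Section \ref{sec:galois} we describe the forms preserved by their Galois groups. Parts (i)--(iii) of Theorem \ref{th:main} are proved in Section \ref{sec:equiv}. Section \ref{sec:herm} applies the method to Hermitian codes and semifields, and Section \ref{sec:open} lists open problems.

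\section{Preliminaries}\label{sec:prel}

We write $K=\fq$ and $L=\fqn$, with norm $\N$ and trace $\Tr$. An element of $L$ is identified with the corresponding multiplication map. Thus every $f\in\cL$ is uniquely $\sum_{i=0}^{n-1}a_i\sigma^i$ with $a_i\in L$. The adjoint of $f$ with respect to $\Tr(xy)$ is denoted by $\hat f$. It satisfies $\hat c=c$ for $c\in L$, and $\hat\sigma=\sigma^{-1}$.

The \emph{dual} $\cC^\perp$ of a $K$-linear code is taken with respect to
\[
\langle f,g\rangle=\mathrm{tr}(f\hat g)=\Tr\Big(\sum_{i=0}^{n-1}a_ib_i\Big),\qquad f=\sum a_i\sigma^i,\quad g=\sum b_i\sigma^i .
\]
For instance, $\cG_{k,\sigma}^\perp=\cG_{n-k,\sigma}\,\sigma^k$.

\begin{theorem}{\rm\cite{Del}}\label{th:del}
Let $1\le k\le n-1$. The dual of a $K$-linear MRD code of dimension $k$ is an MRD code of dimension $n-k$.
\end{theorem}

Two codes $\cC$ and $\cC'$ are \emph{equivalent} if $\cC'=g\,\cC^\phi h$, where $g,h\in\cL$ are invertible and $\phi\in\mathrm{Aut}(L)$ acts on coefficients. Equivalent codes have equivalent duals. The \emph{left idealiser} of $\cC$ is $\{g\in\cL\colon g\cC\subseteq\cC\}$, and the right idealiser is defined symmetrically.

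Let $R=L[\tau,\tau^{-1}]$ be the skew Laurent polynomial ring with $\tau c=c^\sigma\tau$. For a field extension $E$ of $K$, put $L_E=L\otimes_KE$, and extend $\sigma$, $\N$, $\Tr$ and the adjoint to $L_E$ over $E$. For a unit $u\in L_E^*$ and $a=\sum a_i\tau^i\in R$ put
\[
a[u]=\sum a_i(u\sigma)^i\in\mathrm{End}_E(L_E).
\]
The map $a\mapsto a[u]$ is a ring homomorphism, and $(u\sigma)^n=\N(u)$. When $E=K$, the map $a[1]$ is the linearized polynomial $\sum a_ix^{\sigma^i}$.

The next bound goes back to Lam and Leroy \cite{LL} and underlies linearized Reed--Solomon codes \cite{MP}. We include a proof of the form that we need.

\begin{lemma}\label{lem:LL}
Let $a=\sum_{i=\alpha}^{\beta}a_i\tau^i$ with $a_\alpha a_\beta\ne0$, and let $u_1,\ldots,u_l\in L_E^*$ have pairwise distinct norms. Then
\[
\sum_{j=1}^l\dim_E\ker a[u_j]\le\beta-\alpha .
\]
\end{lemma}

\begin{proof}
We may assume that $E$ is algebraically closed. Fix an $E$-algebra homomorphism $\iota\colon L_E\to E$. It is injective on $L$, and the maps $\iota\sigma^h$, $0\le h<n$, identify $L_E$ with $E^n$. Let $W$ be the space of sequences $(X_h)_{h\in\mathbb Z}$ in $E$ satisfying
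\[
\sum_{i=\alpha}^{\beta}\iota(a_i^{\sigma^h})\,X_{h+i}=0\qquad\text{for all }h\in\mathbb Z .
\]
The two extreme coefficients never vanish, so $\dim W=\beta-\alpha$.

For $x\in\ker a[u_j]$ put $X_h=\iota((u_j\sigma)^hx)$. Applying $\iota\circ(u_j\sigma)^h$ to the equation $a[u_j]x=0$ shows that $(X_h)\in W$. The map $x\mapsto(X_h)$ is $E$-linear and injective, and $X_{h+n}=\N(u_j)X_h$. Hence the kernels embed in eigenspaces of the shift by $n$ that belong to distinct eigenvalues. Their images are therefore independent in $W$.
\end{proof}

\section{Three families of exceptional MRD codes}\label{sec:families}

The rules
\[
c^*=c\quad(c\in L),\qquad \tau^*=\mu\tau^{-1}
\]
define an anti-automorphism of $R$, since $c\,\mu\tau^{-1}=\mu\tau^{-1}c^\sigma$. It has order two, and
\[
(c\tau^i)^*=\mu_i\tau^{-i}c\qquad(i\ge1).
\]
So each codeword of $\cS_k$ or $\cU_k$ is $a[1]$ for an element with $a^*=a$, and each codeword of $\cO_k$ is $a[1]$ for an element with $a^*=-a$. If $a^*=\pm a\neq0$ and the highest power of $\tau$ in $a$ is $\tau^M$, then the lowest is $\tau^{-M}$. We call $M$ the \emph{degree} of $a$.

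\begin{proposition}\label{prop:half}
Let $u\in L_E^*$ and $u'=\mu^\sigma/u$, so that $\N(u')=\nu/\N(u)$. Then
\begin{equation}\label{eq:adj}
\widehat{a[u]}=a^*[u']\qquad\text{for every }a\in R .
\end{equation}
If $a^*=\pm a\ne0$, then $\ker a[u]$ and $\ker a[u']$ have the same dimension. If in addition $\N(u)^2\ne\nu$, this dimension is at most the degree of $a$.
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:adj} are anti-homomorphisms in $a$, and they agree on $L$. They also agree on $\tau$, because
\[
\tau^*[u']=\mu\sigma^{-1}u'^{-1}=\sigma^{-1}\mu^\sigma u'^{-1}=\sigma^{-1}u=\widehat{u\sigma}.
\]
A map and its adjoint have the same rank, which gives the second claim. If $\N(u)\ne\N(u')$ and $a$ has degree $M$, Lemma \ref{lem:LL} gives $2\dim\ker a[u]\le2M$.
\end{proof}

\begin{theorem}\label{th:SU}
The admissible codes $\cS_k(\sigma,\mu)$ and $\cU_k(\sigma,\mu)$ are MRD codes of dimension $k$.
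\end{theorem}

\begin{proof}
Both codes are parametrized $K$-linearly by $L^k$. It is enough to show that a nonzero parameter gives a kernel of dimension at most $k-1$. Since $k-1<n$, this also shows that the parametrization is injective.

For $\cS_k$, apply Proposition \ref{prop:half} with $E=K$ and $u=1$.

For $\cU_k$, let $a=a^*\ne0$ involve only odd powers of $\tau$, and let $M\le2k-1$ be its degree. Then $a=\big(\sum_{j=0}^Mb_j\tau^{2j}\big)\tau^{-M}$ with $b_0b_M\ne0$. Hence $a[u]$ has the same rank as
\[
\sum_{j=0}^M b_j(uu^\sigma\sigma^2)^j .
\]
As $n$ is odd, $\sigma^2$ generates $\Gal(L/K)$. For $u=1$ and $u=\mu^\sigma$ the elements $uu^\sigma$ have norms $1$ and $\nu^2$, which are distinct. By Proposition \ref{prop:half} the two kernels have the same dimension. Lemma \ref{lem:LL}, applied with $\sigma^2$ in place of $\sigma$, gives $2\dim\ker a[1]\le M\le 2k-1$.
\end{proof}

For $\cO_k$, Proposition \ref{prop:half} bounds the kernels only by $k$. Duality supplies the missing unit.

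\begin{proposition}\label{prop:dual}
For admissible codes,
\[
\cS_k(\sigma,\mu)^\perp=\cO_{n-k}(\sigma,\mu^{-1}),\qquad
\cU_k(\sigma,\mu)^\perp=\cU_{n-k}(\sigma,-\mu^{-1}).
\]
In particular, every admissible code $\cO_k$ is an MRD code of dimension $k$.
\end{proposition}

\begin{proof}
The codes on the right are admissible and have $K$-dimension $n(n-k)$. For $\cU_{n-k}$ this follows from Theorem \ref{th:SU}. For $\cO_{n-k}$ it follows from Proposition \ref{prop:half}, as a nonzero parameter gives a kernel of dimension at most $n-k<n$. It remains to prove orthogonality.

Consider
\[
f=c\sigma^i+\mu_i\sigma^{-i}c,\qquad g=b\sigma^j-\mu_j^{-1}\sigma^{-j}b .
\]
In the first case $1\le i\le k-1$ and $1\le j\le n-k$. In the second case $i,j$ are odd, with $1\le i\le2k-1$ and $1\le j\le2(n-k)-1$, and $n$ is odd. In both cases $i+j\not\equiv0\pmod n$, and $i\equiv j\pmod n$ only if $i=j$. Therefore $\langle f,g\rangle=0$ for $i\ne j$. For $i=j$ we get
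\[
\langle f,g\rangle=\Tr(cb)-\Tr\big((cb)^{\sigma^{-i}}\big)=0 .
\]
In the first case we also have $\langle c_0,g\rangle=0$, since $j\not\equiv0\pmod n$. The last assertion follows from Theorems \ref{th:del} and \ref{th:SU}.
\end{proof}

To treat the three types together, let $I$ be the set of positive indices in the definition of the code:
\[
I=\{1,\ldots,k-1\},\qquad I=\{1,\ldots,k\},\qquad I=\{1,3,\ldots,2k-1\}
\]
for $\cS_k$, $\cO_k$ and $\cU_k$, respectively. Put $M=\max I$, with $M=0$ if $I$ is empty. Put $\varepsilon=-1$ for $\cO_k$ and $\varepsilon=1$ otherwise.

\begin{theorem}\label{th:exc}
Every admissible code is exceptional, after composition on the left with $\sigma^M$.
\end{theorem}

\begin{proof}
Take $s>0$. The composed code is defined by the polynomial
\[
F(c;x)=(c_0x)^{q^{sM}}+\sum_{i\in I}\Big(c_i^{q^{sM}}x^{q^{s(M+i)}}+\varepsilon\,\mu_i^{q^{sM}}(c_ix)^{q^{s(M-i)}}\Big),
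\]
where the first term is present only for $\cS_k$. Let $m\equiv1\pmod{2s(q-1)}$. Then $m$ is odd, $\gcd(s,nm)=1$, and $\N_{q^{nm}/q}(\mu)=\nu^m=\nu$. So over $\F_{q^{nm}}$ the same polynomial defines an admissible code of the same type, composed with $\sigma^M$. This code is MRD by Theorem \ref{th:SU} and Proposition \ref{prop:dual}.
\end{proof}

\begin{remark}
The code $\cO_1$ is the spread set of one of Albert's twisted fields \cite{Alb}, and $\cS_2$ is equivalent to a twisted Gabidulin code. The first new case is $\cO_2$. For $s=1$ and $\mu\in\fq^*$ with $\mu^n\ne1$, it says that
\[
b^{q^2}x^{q^4}+a^qx^{q^3}-\mu\,a\,x^q-\mu^2b\,x
\]
has at most $q$ roots in $\fqn$, for every nonzero $(a,b)\in\fqn^2$ and $n\ge3$.
\end{remark}

\section{A Galois-theoretic description}\label{sec:galois}

This section explains the names of the three families and is not used later. The forms below are twisted versions of those used by Abhyankar \cite{Abh} and Elkies \cite{Elk} to realize classical groups as Galois groups.

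Take $s=1$ and $M\ge1$. Let the $c_i$ be independent transcendentals over $L$, and let $\Omega$ be an algebraic closure of the field that they generate over $L$. Let $f$ be the corresponding generic codeword, and let $V\subset\Omega$ be its space of roots, which has dimension $2M$ over $\fq$. With $\vartheta(u)=\mu u^{1/q}$, define
\[
\omega(x,z)=\sum_{i\in I}\sum_{j=0}^{i-1}\vartheta^j\big(c_i(x^{q^i}z-xz^{q^i})\big),\qquad
Q(x)=\sum_{i\in I}\sum_{j=0}^{i-1}\vartheta^j\big(c_ix^{q^i+1}\big).
\]
The set $\Lambda=\{u\colon\vartheta(u)=u\}$ is a one-dimensional $\fq$-subspace of $\overline{\F}_q$.

\begin{proposition}
For $\cS_k$ and $\cU_k$, the map $\omega$ is a nondegenerate alternating form on $V$ with values in $\Lambda$. For $\cO_k$, the map $Q$ is a nondegenerate quadratic form on $V$ with values in $\Lambda$. An automorphism of $\Omega$ that fixes the $c_i$ and acts on $\overline{\F}_q$ as $u\mapsto u^{q^{nm}}$, $m\ge0$, multiplies the form by $\nu^m$.
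\end{proposition}

\begin{proof}
Since $z\,\vartheta^i(u)=\vartheta^i(uz^{q^i})$, the sums telescope to
\[
zf(x)-xf(z)=(1-\vartheta)\,\omega(x,z)\quad\text{if }\varepsilon=1,\qquad
xf(x)=(1-\vartheta)\,Q(x)\quad\text{if }\varepsilon=-1 .
\]
So the values on $V$ lie in $\Lambda$. Every $u\in\Lambda$ satisfies $u^{q^n}=\nu u$, which gives the last claim.

By Moore's determinant, the functions $x_l=x^{q^l}$ with $1-M\le l\le M$ are coordinates on $V\otimes\Omega$. In these coordinates the form pairs $x_1,\ldots,x_M$ with $x_0,x_{-1},\ldots,x_{1-M}$, and it has no other terms. The coefficient of the pair $(x_l,x_{-j})$ is zero if $l+j>M$, and it is $\vartheta^j(c_M)\ne0$ if $l+j=M$. Hence the form is nondegenerate.
\end{proof}

For $\c U_k$ all exponents in $f$ are odd powers of $q$. So $V$ is a space of dimension $2k-1$ over $\F_{q^2}$, and $\omega(\lambda x,\lambda z)=\lambda^{q+1}\omega(x,z)$ for $\lambda\in\F_{q^2}$.

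The geometric Galois group of $f$ thus lies in a symplectic, orthogonal or unitary group. The Frobenius coset consists of similitudes with multiplier $\nu^m$. If $\nu^m\ne1$, the fixed space of such a similitude is totally isotropic, and totally singular in the orthogonal case. Fixed spaces in the Frobenius coset are what the criteria of \cite{FM,BZZ} test. For the polynomials considered there, the group is transitive on the nonzero roots, which rules out orthogonal and unitary groups.

\section{Equivalence issue}\label{sec:equiv}

In this section all codes are admissible and satisfy \eqref{eq:range}. We call
\[
\cS_k\ \ (3\le k\le n/2),\qquad \cO_k\ \ (2\le k<n/2),\qquad \cU_k\ \ (2\le k<n/2)
\]
the \emph{short} codes. By Proposition \ref{prop:dual}, every code in \eqref{eq:range} is short or is the dual of a short code.

The Dickson matrix of $f=\sum a_i\sigma^i$ is $(a_{j-i}^{\sigma^i})_{i,j\in\mathbb Z/n\mathbb Z}$. We let the index $i$ stand for $\sigma^i\in\Gal(L/K)$, so that this matrix does not depend on the choice of $\sigma$. Dickson matrices identify $\cL\otimes\overline K$ with the algebra of $n\times n$ matrices over $\overline K$. We write $\overline{\cC}$ for the image of $\cC\otimes\overline K$, and $E_{ij}$ for the matrix units.

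Let $\cC$ be short. The elements of $\pm I$ are then nonzero and pairwise distinct modulo $n$. Let $\Gamma$ be the graph on $\mathbb Z/n\mathbb Z$ in which $i$ is adjacent to $i+d$ for $d\in\pm I$. Define $P\colon\mathbb Z\to L^*$ by $P(0)=1$ and $P(i)=\mu^{\sigma^i}P(i-1)$, so that $P(i+n)=\nu P(i)$. Label the directed edges of $\Gamma$ by
\[
r(i,i+d)=\varepsilon\,\frac{P(i+d)}{P(i)}\qquad(i\in\mathbb Z,\ d\in\pm I).
\]
Then $\overline{\cC}$ has as a basis the matrices
\begin{equation}\label{eq:basis}
E_{ij}+r(i,j)E_{ji},\quad\text{one for each edge $\{i,j\}$ of }\Gamma,
\end{equation}
together with the $E_{ii}$ in the case of $\cS_k$. Indeed, the Dickson matrices of the codewords lie in the span of these matrices, and both spaces have dimension $nk$.

For a $K$-linear code $\cC$, put
\[
\mathfrak g(\cC)=\{(g,h)\in\cL^2\colon gf+fh\in\cC\text{ for all }f\in\cC\}.
\]

\begin{lemma}\label{lem:lie}
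For every code in \eqref{eq:range}, we have $\mathfrak g(\cC)=\{(\lambda,\lambda+c)\colon\lambda\in L,\ c\in K\}$.
\end{lemma}

\begin{proof}
Since $\mathfrak g(\cC^\perp)=\{(\hat g,\hat h)\colon(g,h)\in\mathfrak g(\cC)\}$, we may assume that $\cC$ is short. The stated pairs lie in $\mathfrak g(\cC)$, because $f\mapsto\lambda f+f\lambda$ replaces $c_i$ by $(\lambda+\lambda^{\sigma^i})c_i$. It is enough to show that $\overline{\mathfrak g}=\mathfrak g(\cC)\otimes\overline K$ has dimension at most $n+1$.

By \eqref{eq:basis}, $\overline{\cC}$ is stable under $X\mapsto TXT$ for every invertible diagonal matrix $T$. So $\overline{\mathfrak g}$ is stable under $(A,B)\mapsto(TAT^{-1},T^{-1}BT)$, and it is a sum of weight spaces for this torus. It is therefore spanned by pairs of diagonal matrices and by pairs $(\alpha E_{ab},\beta E_{ba})$ with $a\ne b$.

A diagonal pair $(A,B)\in\overline{\mathfrak g}$ satisfies $A_{ii}+B_{jj}=A_{jj}+B_{ii}$ on every edge. As $\Gamma$ is connected, $B-A$ is scalar. These pairs span a space of dimension at most $n+1$.

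Suppose that $(\alpha E_{ab},\beta E_{ba})\in\overline{\mathfrak g}$ is nonzero. Represent $a$ and $b$ by integers, and put $\delta=a-b$. Let $d\in\pm I$ with $d\not\equiv\delta\pmod n$, and let $j=b+d$. Applying the pair to $E_{bj}+r(b,j)E_{jb}$ gives
\[
\alpha E_{aj}+\beta\,r(b,j)E_{ja}\in\overline{\cC}.
\]
Hence $j$ is adjacent to $a$, and $\beta r(b,j)=\alpha r(a,j)$. In particular $\alpha\beta\neq0$. With $\kappa=\beta P(a)/(\alpha P(b))$ we obtain:
\begin{itemize}
\item[(A)] if $d\in\pm I$ and $d\not\equiv\delta\pmod n$, then $d-\delta+wn\in\pm I$ for some $w\in\mathbb Z$, and $\kappa=\nu^{w}$.
\end{itemize}
If $a$ and $b$ are adjacent, applying the pair to $E_{ba}+r(b,a)E_{ab}$ gives $(\alpha+\beta r(b,a))E_{aa}$. This must vanish for $\cU_k$, so that:
\begin{itemize}
\item[(B)] for $\cU_k$, if $d\in\pm I$ and $d-\delta+wn=0$, then $\kappa=-\nu^w$.
\end{itemize}
We show that (A) and (B) are contradictory. They are unchanged when $(\delta,\nu)$ is replaced by $(-\delta,\nu^{-1})$, so we may choose the sign of $\delta$.

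\emph{Types $\cS$ and $\cO$.} Here $2\le M<n/2$, and we may take $0<\delta\le n/2$. For $d=-M$ we have $-n<d-\delta<-M$, so (A) forces $w=1$. For $d\in\{1,2\}\setminus\{\delta\}$ we have $1-n/2\le d-\delta\le1$, so (A) forces $w=0$. Thus $\nu=1$, a contradiction.

\emph{Type $\cU$.} Here $n$ and $M\le n-2$ are odd, and we may take $\delta$ even with $0<\delta<n$. The integer $w$ in (A) is then even. For $d=M$ we have $0<|d-\delta|<n$, so $w=0$ and $\kappa=1$. For $d=-M$ we have $-2n<d-\delta<-M$. If $d-\delta\ne-n$, then (A) forces $w=2$, so $\nu^2=1$. If $d-\delta=-n$, then (B) gives $\nu=-1$. Both are excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
An element $g$ lies in the left idealiser if and only if $(g,0)\in\mathfrak g(\cC)$. By Lemma \ref{lem:lie}, this means that $g\in K$. The right idealiser is handled in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
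The property of lying between two such Gabidulin codes, up to equivalence, is preserved by duality. So it suffices to show that a short code contains no code equivalent to a Gabidulin code $\cG$ of dimension $k-1$.

The space $\overline{\cG}$ consists of all matrices supported on $k-1$ cyclic diagonals. It contains a matrix of rank one. If $k\ge3$, it contains a two-dimensional space of matrices $uv^{\top}$ with $u$ fixed. Equivalence preserves both properties.

By \eqref{eq:basis}, a matrix $X\in\overline{\cC}$ has $X_{ij}\ne0$ if and only if $X_{ji}\ne0$. If $X=uv^\top\ne0$, it follows that $u$ and $v$ have the same support. Then $X$ has a nonzero diagonal entry, which is impossible for $\cO_k$ and $\cU_k$. For $\cS_k$ we have $k\ge3$. A two-dimensional space of vectors $v$ contains a nonzero vector that vanishes at a chosen point of the support of $u$. This is again a contradiction.
\end{proof}

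\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
Left multiplication by $\lambda\in L^*$ replaces $\mu$ by $\mu\lambda/\lambda^{\sigma^{-1}}$. By Hilbert's Theorem 90, the equivalence class depends on $\mu$ only through $\nu$. Applying $\phi$ replaces $\mu$ by $\mu^\phi$. The code with parameters $(\sigma^{-1},1/\mu^\sigma)$ is the code with parameters $(\sigma,\mu)$: replace each $c_i$, $i\ge1$, by $\varepsilon\mu_ic_i^{\sigma^{-i}}$. So the condition is sufficient.

Conversely, let $\cC'=g\,\cC^\phi h$. Replacing $\cC$ by $\cC^\phi$, we may assume that $\phi=1$. Then
\[
\mathfrak g(\cC')=\{(gAg^{-1},h^{-1}Bh)\colon(A,B)\in\mathfrak g(\cC)\}.
\]
By Lemma \ref{lem:lie}, $g$ and $h$ normalize $L$. Hence $g=a\pi$ and $h=\rho^{-1}b$, with $a,b\in L^*$ and $\pi,\rho\in\Gal(L/K)$. Moreover $\lambda^\pi-\lambda^\rho\in K$ for all $\lambda\in L$. If $\pi\ne\rho$, the map $\pi-\rho$ has rank at least $n/2>1$, so $\pi=\rho$. Replacing $\cC$ by $\cC^\pi$, which does not change $\nu$, we may assume that
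\[
\cC'=a\,\cC\,b .
\]

In particular, the same powers of $\sigma$ occur in the two codes. The power $\sigma^0$ occurs in $\cS_k$ and not in $\cO_k$. This separates the two types when $k=n/2$. In all other cases we may dualize, if necessary, and assume that both codes are short. Then $\sigma^0$ separates type $\cS$ from the other two types.

The space $\overline{\cC'}$ is obtained from $\overline{\cC}$ by scaling rows and columns. So the two codes have the same graph $\Gamma$, and the product of the labels $r$ along any closed walk is the same for both. For a closed walk with steps $d_1,\ldots,d_l\in\pm I$ and $\sum d_i=wn$, this product is
\begin{equation}\label{eq:hol}
\varepsilon^l\nu^w .
\end{equation}
In type $\cO$, the triangle with steps $(1,1,-2)$ has product $-1$. In type $\cU$, the steps of a triangle have odd sum of absolute value less than $3n$. Thus $w=\pm1$, and the product is not $-1$. Hence the two codes have the same type.

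Define a bijection $d\mapsto d'$ of $\pm I$ by $\sigma^d=\sigma'^{d'}$. It satisfies $(-d)'=-d'$.

In types $\cS$ and $\cO$, a triangle has $w\in\{0,\pm1\}$, because $M<n/2$. So its product is $\varepsilon$ exactly when $w=0$. The triangles $(d,1,-d-1)$ therefore give $(d+1)'=d'+1'$ for $1\le d<M$.

In type $\cU$, a closed walk of length four has $w\in\{0,\pm2\}$. So its product is $1$ exactly when $w=0$. The walks $(d,1,1,-d-2)$ give $(d+2)'=d'+2\cdot1'$ for odd $d$ with $1\le d<M$.

In both cases $M'=M\cdot1'$. Since $|M'|\le M$, we get $1'=\pm1$, that is, $\sigma'=\sigma^{\pm1}$. Applying \eqref{eq:hol} to the walk with $n$ steps equal to $1$ gives $\nu'=\nu^{\pm1}$, with the same sign.
\end{proof}

Taking $\cO_2$ for $k=2$ and $\cS_k$ for $k\ge3$, we obtain the following count, in which $\varphi$ is Euler's function.

\begin{corollary}
Let $q=p^e>2$, $n\ge5$ and $2\le k\le n-2$. There are at least $\varphi(n)(q-2)/(2e)$ pairwise inequivalent exceptional $\fq$-linear MRD codes of dimension $k$ that satisfy parts (i) and (ii) of Theorem \ref{th:main}.
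\end{corollary}

\section{Hermitian codes and semifields}\label{sec:herm}

So far we have evaluated at $u=1$. Other choices of $u$ give further optimal codes. Let $R_M$ be the space of all $a\in R$ with $a^*=a$ and degree at most $M$, including $0$. It has $q^{n(M+1)}$ elements. If $E$ is a finite field, then $L_E$ is a product of finite extensions of $E$, and the norm $L_E^*\to E^*$ is surjective.

Schmidt \cite{Sch2} proved that an additive code of $n\times n$ Hermitian matrices over $\F_{q^2}$ with minimum rank $d$ has at most $q^{n(n-d+1)}$ elements. He showed that the bound is attained, except possibly when $n$ and $d$ are both even and $4\le d\le n-2$. The next result covers all parameters.

\begin{theorem}
For every prime power $q$ and all $1\le d\le n$, there is an $\fq$-linear code of $n\times n$ Hermitian matrices over $\F_{q^2}$ with $q^{n(n-d+1)}$ elements, in which every nonzero matrix has rank at least $d$.
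\end{theorem}

\begin{proof}
Take $\mu=1$ and $E=\F_{q^2}$. Let a bar denote the automorphism of $L_E$ that fixes $L$ and conjugates $E$. The group $\{\bar e/e\colon e\in E^*\}$ is cyclic of order $q+1\ge3$. So there is $v\in L_E^*$ such that $u=\bar v/v$ satisfies $\N(u)^2\ne1$. We have $1/u=\bar u$.

For $a\in R_{n-d}$, consider the sesquilinear form
\[
h_a(x,y)=\Tr(\bar y\cdot a[u]x)
\]
on the $n$-dimensional $E$-space $L_E$. By \eqref{eq:adj}, the adjoint of $a[u]$ is $a[\bar u]$. Hence
\[
\overline{h_a(y,x)}=\Tr(x\cdot a[\bar u]\bar y)=\Tr(\bar y\cdot a[u]x)=h_a(x,y),
\]
so $h_a$ is Hermitian. By Proposition \ref{prop:half}, it has rank at least $d$ when $a\ne0$. The $K$-linear map $a\mapsto h_a$ is therefore injective, and its image is the required code.
\end{proof}

\begin{theorem}\label{th:ext}
Let $E=\F_{q^e}$, $u\in L_E^*$ and $t=\N(u)$. Suppose that the $2e$ elements $t^{q^j}$ and $\nu/t^{q^j}$, $0\le j<e$, are distinct. Then, for $1\le k\le n$,
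\[
\{a[u]\colon a\in R_{ek-1}\}
\]
is an $\fq$-linear MRD code of $n\times n$ matrices over $E$, with minimum distance $n-k+1$. For $k=1$ it is the spread set of a semifield of order $q^{ne}$.
\end{theorem}

\begin{proof}
Let $0\ne a\in R_{ek-1}$. The Frobenius automorphism of $E/K$ acts on $L_E$, fixes $L$ and commutes with $\sigma$. So the kernel of $a[\,\cdot\,]$ has the same dimension at all $e$ conjugates of $u$. By Proposition \ref{prop:half}, it also has this dimension at the $e$ conjugates of $\mu^\sigma/u$. The $2e$ norms are distinct, and Lemma \ref{lem:LL} gives
\[
2e\dim_E\ker a[u]\le2(ek-1).
\]
Thus the kernel has dimension at most $k-1$, and the code has $(q^e)^{nk}$ elements.
\end{proof}

The case $e=1$, $u=1$ is the code $\cS_k$. The passage to larger $e$ follows the idea of Sheekey \cite{She2}, who reduces skew polynomials modulo an irreducible central polynomial. We have not compared the codes with $e>1$ with the known ones.

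\section{Open problems}\label{sec:open}

\begin{itemize}
\item Theorem \ref{th:main} shows that a classification of exceptional MRD codes without $\fqn$-linearity must include three further families. Is every exceptional code with $k\ge2$ equivalent to a Gabidulin code, a twisted Gabidulin code, or one of $\cS_k$, $\cO_k$, $\cU_k$?
\item The construction needs two distinct norms in $\fq^*$. For prime $n$ and $2\le k\le n-2$, is there an infinite family of binary MRD codes other than Gabidulin codes?
\item Determine the isotopy classes of the semifields in Theorem \ref{th:ext}, and decide which of them are new.
\end{itemize}

\end{document}
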